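\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\bep}{\bar\epsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\bR}{\overline R}
\newcommand{\tW}{\widetilde W}
\newcommand{\tU}{\widetilde U}
\newcommand{\bw}{\mathbf w}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\bf\Large A Direct Proof of the Integral Formula\\[1mm] for the Elliptic $q$-KZ Equation}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give an elementary proof of Konno's theorem that an elliptic hypergeometric integral of the $\mathfrak{sl}_N$ elliptic weight functions solves the face type elliptic $q$-KZ equation. The exchange relation is obtained by locating three zeros of a theta function of order three, and the cyclic relation by rotating a word. The integral converges and extends meromorphically. The formulas for a product of vertex operators and for its trace follow as corollaries.
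\end{abstract}

\section{Introduction}
An integral solution of a $q$-KZ equation is made of a scalar kernel and a vector of weight functions. For the face type elliptic equation \cite{Felder,FJMMN}, such solutions were found in the $\mathfrak{sl}_2$ case by Felder, Tarasov and Varchenko \cite{FTV}. The elliptic weight functions of type $\mathfrak{sl}_N$ are due to Konno \cite{K} and to Rim\'anyi, Tarasov and Varchenko \cite{RTV}. Konno obtained them by composing level-1 vertex operators of $U_{q,p}(\widehat{\mathfrak{sl}}_N)$ \cite[Theorem 4.2]{K}. He then showed that the trace of this composition is an explicit elliptic hypergeometric integral, which formally solves the elliptic $q$-KZ equation \cite[Theorems 6.2 and 6.3]{K}. See also the survey \cite{Ksurvey}.

The difficult point is the behaviour under an exchange of two spectral parameters. In \cite{K} it is taken from the commutation relations of the vertex operators \cite{KK}, which go back to Asai, Jimbo, Miwa and Pugai \cite[Appendix B]{AJMP}. The shortest earlier argument that we know is in \cite[Theorem 2.2]{RTV}, which concerns the weight functions and not the integral. It reduces the exchange relation to two points and proceeds by induction on $N$. The induction step uses a four-term identity with seven theta functions in each term, stated there without proof.

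Here we prove the three theorems of Konno just cited, starting from the definitions. The argument is simpler in three respects.
\begin{itemize}
\item[1)] The commutation relations of the vertex operators, the Yang--Baxter equation and the four-term identity are all dispensed with. The induction step rests on three evident zeros, and it treats all pairs of indices at once (Sec.~\ref{sec:trans}).
\item[2)] The cyclic relation is an identity between integrands, and no contour crosses a pole. This gives a meromorphic solution in place of a formal one (Sec.~\ref{sec:sol}).
\item[3)] No operator is needed for the difference equation. Both operator formulas are read off afterwards from one scalar identity (Sec.~\ref{sec:VO}).
\end{itemize}

Several ideas are borrowed. The reduction to two points and the induction on $N$ are those of \cite{RTV}. Determining a function by special values is the method of Izergin and Korepin \cite{Iz,Ko}, which is used in \cite{GMS} to relate weight functions to partition functions. One of our zeros is a wheel condition of Feigin and Odesskii \cite{FO}, observed for the weight functions in \cite[Sec.~5.5]{K}. Checking exchange and cyclic relations directly on an integral is a standard strategy \cite{Sm,JM}. The function \eqref{C} is modelled on Wick's formula for Konno's trace, and our contours are those of \cite{AJMP}.

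Section 2 fixes the notation. Section 3 defines the weight functions and proves their transition property. The main result is Theorem \ref{main} in Section 4. Section 5 treats the vertex operators and ends with a comparison with \cite{K}, whose printed formula needs a corrected exponent and some normalizing factors.

\section{Preliminaries}
Fix $N\geq2$, a real number $r>1$, a complex number $q$ with $0<|q|<1$, a value of $\log q$, and $\kappa\in\C$ with $|q^\kappa|<1$. Put
\[
p=q^{2r},\quad p^*=pq^{-2},\quad Q=q^\kappa,\quad \gamma=1-\frac1r,\quad \gamma_N=\frac{N-1}{N}\gamma .
\]
Functions of $z=q^{2u}$ and $t=q^{2v}$ are regarded as functions of $u$ and $v$. Thus $t^a=q^{2av}$, $Q^a=q^{\kappa a}$, and $t\mapsto Qt$ means $v\mapsto v+\kappa/2$.

\subsection{Theta functions}
Write $(x;a_1,\dots,a_m)_\infty=\prod_{j_1,\dots,j_m\geq0}(1-xa_1^{j_1}\cdots a_m^{j_m})$ and
\[
\theta(x)=(x;p)_\infty(p/x;p)_\infty,\qquad [u]=q^{u^2/r-u}\,\theta(q^{2u})\,(p;p)_\infty .
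\]
The function $[u]$ is entire and odd. Its zeros are simple and form the lattice $\Lambda=r\Z+r\tau\Z$, where $\tau=-\pi i/(r\log q)$. It satisfies $[u+r]=-[u]$ and $[u+r\tau]=-e^{-\pi i\tau-2\pi iu/r}[u]$. Note that $[1]\neq0$.

We say that $g(u)$ has \emph{type} $(d,\sigma)$ if it is a linear combination of products $[u-c_1]\cdots[u-c_d]$ with $c_1+\dots+c_d=\sigma$. The following fact is classical.

\begin{lem}\label{zero}
Suppose that $g$ has type $(d,\sigma)$ and vanishes at points $b_1,\dots,b_d$ which are distinct modulo $\Lambda$. If $[\sigma-b_1-\dots-b_d]\neq0$, then $g=0$.
\end{lem}
\begin{proof}
The quotient $g(u)/\prod_j[u-b_j]$ is entire and $r$-periodic. The shift by $r\tau$ multiplies it by $e^{2\pi i(\sigma-\sum b_j)/r}$. This number differs from $e^{2\pi im\tau}$ for every $m\in\Z$, so all Fourier coefficients vanish.
\end{proof}

\subsection{Infinite products}
Put $\{x\}=(x;p,q^{2N})_\infty$ and
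\[
\Gamma(x;a,b)=\frac{(ab/x;a,b)_\infty}{(x;a,b)_\infty},\qquad
\Gamma_3(x)=(x;p,Q,q^{2N})_\infty(pQq^{2N}/x;p,Q,q^{2N})_\infty ,
\]
and abbreviate $\Gamma(x)=\Gamma(x;p,Q)$. For $1\leq l,m\leq N$ define $f_{lm}=f_{ml}$ by $f_{lm}=1$ if $|l-m|>1$ and, for $l<N$,
\[
f_{l,l+1}(x)=\frac{(pq^{-1}x;p)_\infty}{(qx;p)_\infty},\qquad
f_{ll}(x)=(1-x)\frac{(q^2x;p)_\infty}{(p^*x;p)_\infty},\qquad
f_{NN}(x)=\frac{\{q^2x\}\{pq^{2N-2}x\}}{\{px\}\{q^{2N}x\}}.
\]
These three functions are holomorphic in the discs
\begin{equation}\label{discs}
|x|<|q|^{-1},\qquad |x|<|p^*|^{-1},\qquad |x|<|q|^{-2},
\end{equation}
respectively. Hence
\[
G_{lm}(x)=\prod_{j\geq0}f_{lm}(Q^jx)\,f_{lm}(Q^{j+1}/x)
\]
is holomorphic near the annulus $|Q|\leq|x|\leq1$. Clearly $G_{lm}(Qx)=G_{lm}(1/x)$.

\begin{lem}
For $l<N$ and $x=q^{2v}$,
\begin{gather}
G_{l,l+1}(x)=\frac{\Gamma(qx)}{\Gamma(p^*qx)},\qquad
-x^\gamma\,\frac{G_{l,l+1}(x)}{G_{l,l+1}(1/x)}=\frac{[v-\frac12]}{[v+\frac12]},\label{G1}\\
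G_{ll}(x)=-q^\gamma x^\gamma\,\frac{[v+1]}{[v]}\,\frac{\Gamma(p^*x)\Gamma(p^*/x)}{\Gamma(x)\Gamma(1/x)},\label{G2}\\
G_{NN}(x)=\frac{\Gamma(q^2/x;p,q^{2N})}{\Gamma(q^{2N}/x;p,q^{2N})}\,
\frac{\Gamma_3(q^2x)\Gamma_3(q^2/x)}{\Gamma_3(q^{2N}x)\Gamma_3(q^{2N}/x)}.\label{G3}
\end{gather}
\end{lem}
\begin{proof}
Multiplying out the definition gives $G(x)=g(x)g(Q/x)$, where $g(x)$ is $\Gamma(qx)$, $\Gamma(p^*x)/\Gamma(x)$ and $\Gamma_3(q^2x)/\Gamma_3(q^{2N}x)$ in the three cases. Now use $\Gamma(x)\Gamma(pQ/x)=1$, $\Gamma(Qx)=\theta(x)\Gamma(x)$, $\Gamma_3(Qx)=\Gamma(x;p,q^{2N})\Gamma_3(x)$ and
\[
\frac{[v-\frac12]}{[v+\frac12]}=-x^\gamma\frac{\theta(q/x)}{\theta(qx)},\qquad
-q^\gamma x^\gamma\frac{[v+1]}{[v]}=\frac{\theta(p^*/x)}{\theta(1/x)}.\qedhere
\]
\end{proof}

\subsection{The weight lattice}
Let $\epsilon_1,\dots,\epsilon_N$ be the standard basis of $\C^N$, with the standard bilinear form. Put $\bep_j=\epsilon_j-\frac1N\sum_m\epsilon_m$ and $\cP=\sum_j\Z\bep_j$. The vectors
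\[
\beta_l=\epsilon_l-\epsilon_{l+1}\quad(l<N),\qquad \beta_N=\bep_N
\]
satisfy $\beta_\mu+\dots+\beta_N=\bep_\mu$, $(\beta_l,\beta_{l+1})=-1$, and $(\beta_l,\beta_m)=0$ for $|l-m|>1$.

For $\xi\in\C^N$ write $\xi_{\mu,\nu}=(\xi,\epsilon_\mu-\epsilon_\nu)$. Call $\xi$ \emph{generic} if $[\xi_{\mu,\nu}+m]\neq0$ for all $\mu\neq\nu$ and $m\in\Z$. We fix a generic $P$. The dynamical parameter will be $P+h$ with $h\in\cP$. Set
\[
\Delta(h)=\frac12(h,h)-\frac1{2r}(P+h,P+h),\qquad \varpi_h=\frac{P+h}{r}-h .
\]
Then
\begin{equation}\label{Delta}
\Delta(h-\beta)-\Delta(h)=(\beta,\varpi_h)+\tfrac\gamma2(\beta,\beta),\qquad \varpi_{h-\beta}=\varpi_h+\gamma\beta .
\end{equation}

\subsection{The dynamical $R$-matrix}
We use the $R$-matrix of \cite{JMO} in the gauge of \cite{K}. The nonzero entries of $\bR(z,\xi)$ are $\bR_{\mu\mu}^{\mu\mu}=1$ and, for $\mu\neq\nu$ and $s=\xi_{\mu,\nu}$,
\begin{equation}\label{R}
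\bR_{\mu\nu}^{\nu\mu}=\frac{[1][u+s]}{[s][u+1]},\qquad
\bR_{\mu\nu}^{\mu\nu}=\frac{[u]}{[u+1]}\times
\begin{cases}[s+1][s-1]/[s]^2&(\mu<\nu),\\ 1&(\mu>\nu).\end{cases}
\end{equation}
Lower indices label the rows. At $u=0$ this is the permutation matrix, so $\bR$ has a meromorphic inverse. Finally,
\[
R(z,\xi)=\eta(z)\bR(z,\xi),\qquad \eta(z)=z^{-\gamma_N}\frac{f_{NN}(z)}{f_{NN}(1/z)}=z^{-\gamma_N}\frac{G_{NN}(z)}{G_{NN}(1/z)}.
\]

\section{Elliptic Weight Functions}
\subsection{Definition}
Let $I=(\mu_1,\dots,\mu_n)\in\{1,\dots,N\}^n$. Let $\la_l$ be the number of entries equal to $l$, and $\la^{(l)}=\la_1+\dots+\la_l$. Take variables $t^{(l)}_a=q^{2v^{(l)}_a}$ for $1\leq l\leq N$ and $1\leq a\leq\la^{(l)}$, with $t^{(N)}_a=z_a$. We call $l$ the \emph{colour} of $t^{(l)}_a$.

Distribute the variables into $n$ rows, those of each colour in increasing order of $a$, so that the $i$-th row
\[
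T_i=(t_{i,N},t_{i,N-1},\dots,t_{i,\mu_i}),\qquad t_{i,N}=z_i,
\]
contains one variable $t_{i,l}$ of each colour $l\geq\mu_i$. For generic $\xi$ put
\[
\varphi(T_i;\xi)=\prod_{l=\mu_i}^{N-1}
\frac{[v_{i,l+1}-v_{i,l}+\xi_{\mu_i,l+1}-\frac12]\,[1]}{[v_{i,l+1}-v_{i,l}+\frac12]\,[\xi_{\mu_i,l+1}]},\qquad
\varphi_I(\xi)=\prod_{i=1}^n\varphi\Bigl(T_i;\xi-\sum_{j>i}\bep_{\mu_j}\Bigr).
\]
For variables $t,t'$ of colours $l,l'$ put
\[
\chi(t,t')=\frac{[v'-v-\frac12]}{[v'-v+\frac12]}\quad(l'=l+1),\qquad
\chi(t,t')=\frac{[v'-v+1]}{[v'-v]}\quad(l'=l<N),
\]
and $\chi(t,t')=1$ otherwise. The weight functions of \cite[Sec.~4.2]{K} are
\begin{equation}\label{W}
\tW_I(t,z,\xi)=\Sym\tU_I(t,z,\xi),\qquad
\tU_I(t,z,\xi)=\varphi_I(\xi)\prod_{i<j}\ \prod_{t\in T_i,\ t'\in T_j}\chi(t,t').
\end{equation}
Here $\Sym$ is the average over the permutations of the variables of each colour $l<N$.

\subsection{Transition property}\label{sec:trans}
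\begin{prop}\label{trans}
For $1\leq i<n$,
\begin{multline*}
\tW_{\cdots\mu_{i+1}\mu_i\cdots}(t,\dots,z_{i+1},z_i,\dots,\xi)\\
=\sum_{\mu',\nu'}\bR\Bigl(z_i/z_{i+1},\,\xi-\sum_{j\geq i}\bep_{\mu_j}\Bigr)_{\mu_i\mu_{i+1}}^{\mu'\nu'}\,
\tW_{\cdots\mu'\nu'\cdots}(t,\dots,z_i,z_{i+1},\dots,\xi).
\end{multline*}
\end{prop}

\begin{proof}
By \eqref{W}, $\tU_I$ is a product of two factors. The first is the function $\tU_{\mu_i\mu_{i+1}}$ of the rows $T_i,T_{i+1}$, with parameter $\xi-\sum_{j>i+1}\bep_{\mu_j}$. The second sees these two rows only through the coloured set $T_i\cup T_{i+1}$, which is the same in every term of the formula. Also, the entries $\bR_{\mu\nu}^{\mu'\nu'}$ do not change when the parameter is shifted by $\bep_\mu+\bep_\nu$. Symmetrizing first within $T_i\cup T_{i+1}$, we reduce to $n=2$.

Let $n=2$ and $u=u_1-u_2$. Clear denominators by setting
\[
W_{\mu\nu}(u_1,u_2)=\tW_{\mu\nu}\prod_{l<N}\prod_{a,b}[v^{(l+1)}_b-v^{(l)}_a+\tfrac12].
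\]
We must show that
\[
D(u_1,u_2)=[u+1]\Bigl(W_{\nu\mu}(u_2,u_1)-\sum_{\mu',\nu'}\bR(z_1/z_2,\xi)_{\mu\nu}^{\mu'\nu'}\,W_{\mu'\nu'}(u_1,u_2)\Bigr)
\]
vanishes. We take the variables in general position, write $y_a=v^{(N-1)}_a+\frac12$, and use induction on $N\geq\max(\mu,\nu)$.

\smallskip\noindent
\emph{The case $N=\max(\mu,\nu)$.} If $\mu=\nu=N$, then $W_{NN}=1$ and $D=0$. Otherwise let $m$ be the smaller index, $s=\xi_{m,N}$ and $y=y_1$. After removing a common factor independent of $u_1,u_2$, we have
\[
W_{mN}(u_1,u_2)=\frac{[u_1-y+s+1][u_2-y]}{[s+1]},\qquad
W_{Nm}(u_1,u_2)=\frac{[u_1-y+1][u_2-y+s]}{[s]}.
\]
So $D$ has type $(2,u_1+u_2+s+1)$ in $y$. By \eqref{R} and the table
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc|cc}
 y&W_{mN}(u_1,u_2)&W_{Nm}(u_1,u_2)&W_{Nm}(u_2,u_1)&W_{mN}(u_2,u_1)\\ \hline
u_2&0&[u+1]&[1][u+s]/[s]&[u]\\
u_1+1&-[s][u+1]/[s+1]&0&-[u][s-1]/[s]&[1][u-s]/[s+1]
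\end{array}
\]
it vanishes at $y=u_2$ and at $y=u_1+1$. As $[s]\neq0$, Lemma \ref{zero} gives $D=0$.

\smallskip\noindent
\emph{The case $N>\max(\mu,\nu)$.} Let $W'_{\mu\nu}(y_1,y_2)$ and $D'(y_1,y_2)$ be the corresponding functions for $N-1$, with $t^{(N-1)}_1,t^{(N-1)}_2$ in the role of $z_1,z_2$. Separating the last colour in \eqref{W} gives
\begin{multline}\label{rec}
W_{\mu\nu}(u_1,u_2)=\Sym_{y_1,y_2}\Bigl(W'_{\mu\nu}(y_1,y_2)\,\frac{[1]^2[y_2-y_1+1]}{[y_2-y_1]}\\
\times\frac{[u_1-y_1+a][u_2-y_2+b]}{[a][b]}\,[u_1-y_2+1][u_2-y_1]\Bigr),
\end{multline}
where $a=\xi_{\mu,N}-\delta_{\mu\nu}$ and $b=\xi_{\nu,N}$. Put $Y=y_1+y_2$. Then $W_{\mu\nu}$ has type $(2,Y-1-a)$ in its first argument and $(2,Y-b)$ in its second. By \eqref{R}, every term of $D$ therefore has type
\[
(3,\ u_2+Y-1-\xi_{\mu,N})\ \text{ in }u_1,\qquad
(3,\ u_1+Y-\xi_{\nu,N}+\delta_{\mu\nu})\ \text{ in }u_2 .
\]
We locate three zeros of $D$.
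\begin{itemize}
\item[(i)] $D=0$ at $u_1=u_2$, because $\bR$ is then the permutation.
\item[(ii)] $D(y_2-1,y_2)=0$. Here $[u+1]=0$, which kills the first term of $D$. Each $W_{\mu'\nu'}(u_1,u_2)$ vanishes too, since one summand in \eqref{rec} contains $[u_1-y_2+1]$ and the other contains $[u_2-y_2]$.
\item[(iii)] $D(y_1,y_2)=0$. At $(u_1,u_2)=(y_1,y_2)$ or $(y_2,y_1)$ only one summand in \eqref{rec} survives, and $W_{\mu\nu}(u_1,u_2)=B\,W'_{\mu\nu}(u_1,u_2)$ with $B=\frac12[1]^2[y_1-y_2+1][y_2-y_1+1]$. Since $B$ does not depend on the indices, $D(y_1,y_2)=B\,D'(y_1,y_2)=0$ by induction.
\end{itemize}
Thus $D(\,\cdot\,,y_2)$ vanishes at $y_2,\ y_2-1,\ y_1$. As $[\xi_{\mu,N}]\neq0$, it is identically zero by Lemma \ref{zero}. So is $D(\,\cdot\,,y_1)$, by the symmetry in $y_1,y_2$. Hence $D(u_1,\,\cdot\,)$ vanishes at $y_1,\ y_2,\ u_1$. As $[\xi_{\nu,N}-\delta_{\mu\nu}]\neq0$, the lemma gives $D=0$.
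\end{proof}

\section{Elliptic $q$-KZ Equation}
\subsection{The integrand}
A \emph{word} $\bw=(w_1,\dots,w_K)$ is an ordering of all the variables $t^{(l)}_a$, including the $z_a$. Let $l_i$ be the colour of $w_i$. Given $h\in\cP$, define the heights $h_i=h-\sum_{j>i}\beta_{l_j}$ for $0\leq i\leq K$, and put
\begin{equation}\label{C}
C(\bw;h)=(-1)^{\#\{i<j\,:\ l_j=l_i+1\}}\prod_{i=1}^Kw_i^{\Delta(h_{i-1})-\Delta(h_i)}\prod_{i<j}G_{l_il_j}(w_j/w_i).
\end{equation}
By \eqref{Delta}, the exponent of $w_i$ is
\begin{equation}\label{expo}
(\beta_{l_i},\varpi_h)+\tfrac\gamma2(\beta_{l_i},\beta_{l_i})+\gamma\sum_{j>i}(\beta_{l_i},\beta_{l_j}).
\end{equation}
Let $\bw_I=T_1T_2\cdots T_n$ be the word obtained by reading the rows. We compare $C(\bw_I;h)$ with the product of
\[
\eta^+(z)=\prod_{i<j}z_i^{\gamma_N}\frac{\Gamma(q^2z_i/z_j;p,q^{2N})}{\Gamma(q^{2N}z_i/z_j;p,q^{2N})}
\]
and the kernel
\begin{multline}\label{Phi}
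\Phi(t,z;h)=\prod_{i=1}^nz_i^{(\beta_N,\varpi_h)-\gamma\la^{(N-1)}+\gamma_N/2}
\prod_{i\neq j}\frac{\Gamma_3(q^2z_i/z_j)}{\Gamma_3(q^{2N}z_i/z_j)}\\
\times\prod_{l=1}^{N-1}\Biggl((-q^\gamma)^{\binom{\la^{(l)}}2}\prod_a\bigl(t^{(l)}_a\bigr)^{(\beta_l,\varpi_h)+\gamma\la_l}
\prod_{a,b}\frac{\Gamma(qt^{(l)}_a/t^{(l+1)}_b)}{\Gamma(p^*qt^{(l)}_a/t^{(l+1)}_b)}
\prod_{a\neq b}\frac{\Gamma(p^*t^{(l)}_a/t^{(l)}_b)}{\Gamma(t^{(l)}_a/t^{(l)}_b)}\Biggr).
\end{multline}
This kernel is symmetric in the variables of each colour, the colour $N$ included.

\begin{prop}\label{sort}
For every $I$,
\[
C(\bw_I;h)\,\varphi_I(P+h)=\Phi(t,z;h)\,\eta^+(z)\,\tU_I(t,z,P+h).
\]
This function is single valued in each $t^{(l)}_a$ with $l<N$.
\end{prop}
\begin{proof}
If neighbouring letters $w,w'$ have colours $l<l'$, then \eqref{G1} and \eqref{expo} give
\[
C(\dots,w,w',\dots;h)=\chi(w,w')\,C(\dots,w',w,\dots;h).
\]
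Use this to sort $\bw_I$ by decreasing colour, keeping the order within each colour, and call the result $\bw_\la$. The sorting produces exactly the factors $\chi$ of \eqref{W} that join different colours. It remains to see that
\begin{equation}\label{col}
C(\bw_\la;h)=\Phi(t,z;h)\,\eta^+(z)\prod_{l<N}\prod_{a<b}\chi(t^{(l)}_a,t^{(l)}_b).
\end{equation}
Substitute \eqref{G1}--\eqref{G3} into \eqref{C}. Only the powers need checking. For $l<N$, the exponent of $t^{(l)}_a$ receives $(\beta_l,\varpi_h)+\gamma\bigl(1+2(\la^{(l)}-a)-\la^{(l-1)}\bigr)$ from \eqref{expo} and $\gamma(2a-1-\la^{(l)})$ from \eqref{G2}. The sum is $(\beta_l,\varpi_h)+\gamma\la_l$. The exponent \eqref{expo} of $z_i$ is the one in \eqref{Phi} plus $\gamma_N(n-i)$, which is supplied by $\eta^+$.

For the last assertion put $\xi=P+h-\sum_{j>i}\bep_{\mu_j}$. Modulo $\Z$, the exponent \eqref{expo} of $t_{i,l}$ in $C(\bw_I;h)$ is $(\xi_{l,l+1}-\delta_{l\mu_i})/r$. Since $[v+a]/[v+b]$ is $x^{(a-b)/r}$ times a single valued function of $x=q^{2v}$, the factor $\varphi(T_i;\xi)$ contributes the opposite exponent.
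\end{proof}

Let $\T^M$ be the torus $|t^{(l)}_a|=1$ $(l<N)$, where $M=\sum_{l<N}\la^{(l)}$, and let $\underline{dt}=\prod_{l<N}\prod_a dt^{(l)}_a/2\pi it^{(l)}_a$. Suppose that
\begin{equation}\label{dom}
|q|<|z_1|,\dots,|z_n|<|q|^{-1}.
\end{equation}
On $\T^M$ every ratio of two variables then lies in the relevant disc \eqref{discs}, and the poles $t_{i,l+1}/t_{i,l}\in q^{-1}p^{\Z}$ of $\varphi_I$ are avoided. So the function in Proposition \ref{sort} is holomorphic there. Symmetrizing it, we obtain
\begin{equation}\label{two}
\oint_{\T^M}\underline{dt}\ C(\bw_I;h)\,\varphi_I(P+h)=\oint_{\T^M}\underline{dt}\ \Phi(t,z;h)\,\eta^+(z)\,\tW_I(t,z,P+h).
\end{equation}

\subsection{The solution}\label{sec:sol}
As in \cite{K}, we now impose the zero weight condition $\sum_j\bep_{\mu_j}=0$, that is, $\la_1=\dots=\la_N=k$ and $n=Nk$. Let $\vep:\cP\to\{\pm1\}$ be the character with $\vep(\bep_j)=(-1)^{n-k}$ for all $j$. It is well defined because $N(n-k)$ is even. In the domain \eqref{dom} define the holomorphic functions
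\begin{equation}\label{F}
F_I(z;h)=\vep(h)\,Q^{\Delta(h)}\oint_{\T^M}\underline{dt}\ \Phi(t,z;h)\,\eta^+(z)\,\tW_I(t,z,P+h).
\end{equation}
For a small $\delta>0$, let $S$ be the strip $e^{-\delta}|Q|<|q^{2u}|<e^\delta$ in the $u$-plane.

\begin{lem}\label{axioms}
The functions $F_I$ extend meromorphically to $S^n$ and satisfy
\begin{align*}
(1)\quad&F_{\cdots\mu_i\mu_{i+1}\cdots}(\dots,z_i,z_{i+1},\dots;h)\\
&\qquad=\sum_{\mu',\nu'}R\Bigl(z_{i+1}/z_i,\,P+h+\sum_{j<i}\bep_{\mu_j}\Bigr)_{\mu_{i+1}\mu_i}^{\mu'\nu'}
F_{\cdots\mu'\nu'\cdots}(\dots,z_{i+1},z_i,\dots;h),\\
(2)\quad&F_{\mu_1\cdots\mu_n}(z_1,\dots,z_{n-1},Qz_n;h)=F_{\mu_n\mu_1\cdots\mu_{n-1}}(z_n,z_1,\dots,z_{n-1};h-\bep_{\mu_n}),
\end{align*}
wherever both sides are defined.
\end{lem}
\begin{proof}
By the identity theorem it suffices to prove the relations near the set $|z_1|=\dots=|z_n|=1$. There, (1) is Proposition \ref{trans}. Indeed $\Phi$ is symmetric in $z$, the zero weight condition gives $-\sum_{j\geq i}\bep_{\mu_j}=\sum_{j<i}\bep_{\mu_j}$, and \eqref{G3} gives
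\[
\eta^+(\dots,z_i,z_{i+1},\dots)=\eta(z_{i+1}/z_i)\,\eta^+(\dots,z_{i+1},z_i,\dots).
\]

To continue $F_I$, use the left side of \eqref{two} and integrate each variable $t_{i,l}$ over the circle $|t_{i,l}|=|z_i|$. Near $|z_1|=\dots=|z_n|=1$ this does not change the integral. If $1\geq|z_1|\geq\dots\geq|z_n|\geq|Q|$, then every argument of a function $G$ lies in the annulus $|Q|\leq|x|\leq1$, and $\varphi_I$ is regular. So $F_I$ extends holomorphically to the convex set
\[
\Omega=\{u\in S^n:\ |z_j|<e^\delta|z_i|\ \text{ for } i<j\}.
\]
By (1) it extends meromorphically to each image of $\Omega$ under a permutation of the coordinates. These images cover $S^n$. Any two meet in a convex neighbourhood of $u=0$, so the extensions agree.

For (2) we claim that, for any word $\bw$,
\begin{equation}\label{rot}
\vep(h)Q^{\Delta(h)}\,C(w_1,\dots,w_{K-1},Qw_K;h)=\vep(h')Q^{\Delta(h')}\,C(w_K,w_1,\dots,w_{K-1};h'),
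\end{equation}
where $l=l_K$ and $h'=h-\beta_l$. The zero weight condition says $h_0=h_K$, so each letter has the same exponent on both sides. The power of $Qw_K$ supplies $Q^{\Delta(h')-\Delta(h)}$. The products of the $G$'s agree because $G(Qx)=G(1/x)$. The number of pairs counted in the sign changes by $\la^{(l+1)}-\la^{(l-1)}=2k$ if $l<N$, and by $-(n-k)$ if $l=N$. So the sign changes by $\vep(\beta_l)$, which proves \eqref{rot}.

On the left side of (2), use the contours just described and substitute $t_{n,l}\mapsto Qt_{n,l}$ for $l<N$. Then the whole last row is scaled by $Q$. Applying \eqref{rot} to its letters, from last to first, we reach the word $T_nT_1\cdots T_{n-1}$ with $h-\bep_{\mu_n}$ in place of $h$. Each $\varphi(T_i;\,\cdot\,)$ is invariant under scaling its row, and has the same parameter on both sides of (2). Hence the two integrands coincide, and so do the contours.
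\end{proof}

Regard $F=(F_I)$ as a function of $z$ and $h\in\cP$ with values in the zero weight subspace of $(\C^N)^{\otimes n}$. Let $R^{(m,i)}$ act on the $m$-th and $i$-th factors, in this order, and let $h^{(j)}$ take the value $\bep_{\mu_j}$ on the component $I$. Put
\[
R_{m,i}(x)=R^{(m,i)}\Bigl(x,\ P+h+\sum_{j<m,\ j\neq i}h^{(j)}\Bigr),\qquad
(\Sigma_ig)_I(h)=g_I(h-\bep_{\mu_i}).
\]

\begin{thm}\label{main}
The integral \eqref{F} extends to a meromorphic function of $(u_1,\dots,u_n)\in\C^n$. For $1\leq i\leq n$ it satisfies the face type elliptic $q$-KZ equation
\begin{multline*}
F(z_1,\dots,q^\kappa z_i,\dots,z_n)=
R_{i+1,i}\Bigl(\frac{q^{-\kappa}z_{i+1}}{z_i}\Bigr)\cdots R_{n,i}\Bigl(\frac{q^{-\kappa}z_n}{z_i}\Bigr)\\
\times\Sigma_i\,R_{1,i}\Bigl(\frac{z_1}{z_i}\Bigr)\cdots R_{i-1,i}\Bigl(\frac{z_{i-1}}{z_i}\Bigr)F(z_1,\dots,z_n).
\end{multline*}
\end{thm}
\begin{proof}
Move $Qz_i$ to the last place by Lemma \ref{axioms} (1), bring it to the first place as $z_i$ by (2), and return it to the $i$-th place by (1). This proves the equation whenever both arguments of $F$ lie in $S^n$.

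The operator on the right side and its inverse are meromorphic on $\C^n$. The translates of $S$ by $\frac\kappa2\Z$ cover $\C$, and consecutive ones overlap. So the first equation extends $F$ to $\C\times S^{n-1}$, and the other equations persist by the identity theorem. Repeat this for $i=2,\dots,n$.
\end{proof}

\section{Vertex Operators}\label{sec:VO}
It remains to identify \eqref{F} with the trace of the vertex operators. We use only the definition of their free field realization \cite{AJMP,KK}, as in \cite[Sec.~3.2 and B.3]{K}.

\subsection{The $n$-point operator}
For $h\in\cP$ let $\F_h$ be a copy of the Fock space with $N-1$ oscillators in each degree $m>0$. The level-1 elliptic currents $X_1,\dots,X_{N-1}$ and the bare vertex operator $X_N$ act on $\F_h$ by
\[
X_l(t)=\exp\Bigl(\sum_{m>0}a_{l,-m}t^m\Bigr)\exp\Bigl(\sum_{m>0}a_{l,m}t^{-m}\Bigr)\,e_l\,t^{\Delta(h-\beta_l)-\Delta(h)}.
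\]
Here $a_{l,-m}$ and $a_{l,m}$ are linear combinations of the creation and the annihilation operators of degree $m$, with
\[
\exp\Bigl(\sum_{m>0}[a_{l,m},a_{l',-m}]\,x^m\Bigr)=f_{ll'}(x).
\]
The zero mode $e_l$ acts on each $\F_h$ as a nonzero multiple of the identification $\F_h\to\F_{h-\beta_l}$. The operators $e_l$ and $e_{l'}$ anticommute if $|l-l'|=1$ and commute otherwise. The type I vertex operators are
\[
\Phi_\mu(z)\big|_{\F_h}=\oint_{\T^{N-\mu}}\underline{dt}\ X_N(z)X_{N-1}(t_{N-1})\cdots X_\mu(t_\mu)\,\varphi\bigl((z,t_{N-1},\dots,t_\mu);P+h\bigr).
\]

Let $V(t,z)$ be the normal ordered product of the exponentials attached to all the variables $t^{(l)}_a$, and let $E=e_N^{\la^{(N)}}\cdots e_1^{\la^{(1)}}$. A superscript $0$ will denote the limit $Q\to0$, in which $G_{lm}$ becomes $f_{lm}$. For any word, normal ordering gives
\begin{equation}\label{wick}
X_{l_1}(w_1)\cdots X_{l_K}(w_K)\big|_{\F_h}=V(t,z)\,E\,C^0(\bw;h).
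\end{equation}
By \eqref{discs}, the matrix elements of this product converge absolutely for $t\in\T^M$ and $z$ in \eqref{dom}.

\begin{thm}\label{npoint}
For any $I$, not necessarily of weight zero, and $z$ in \eqref{dom},
\[
\Phi_{\mu_1}(z_1)\cdots\Phi_{\mu_n}(z_n)\big|_{\F_h}=\oint_{\T^M}\underline{dt}\ \widetilde\Phi(t,z)\,\eta^+(z)\,\tW_I(t,z,P+h),
\]
where $\widetilde\Phi(t,z)=V(t,z)\,E\,\Phi^0(t,z;h)$.
\end{thm}
\begin{proof}
By \eqref{wick}, the left side is the integral of $VE\,C^0(\bw_I;h)\varphi_I(P+h)$. Apply Proposition \ref{sort} with $Q\to0$. Then symmetrize, using that $V$ and $\Phi^0$ are symmetric in each colour.
\end{proof}

By \eqref{col}, $\widetilde\Phi$ is the product of the $X_l$ in decreasing order of colour, divided by the non-symmetric parts of the contractions within each colour. It is therefore the operator $\widetilde\Phi$ of \cite[Theorem 4.2]{K}.

\subsection{The trace}
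Let $L$ act on $\F_h$ as $\deg+\Delta(h)$, so that $Q^LX_l(t)Q^{-L}=X_l(Qt)$. Traces are summed degree by degree.

\begin{thm}\label{trace}
For $I$ of weight zero and $z$ in \eqref{dom},
\[
\tr_{\F_h}\bigl(Q^L\,\Phi_{\mu_1}(z_1)\cdots\Phi_{\mu_n}(z_n)\bigr)=c\,F_I(z;h),\qquad
c=\frac{E_0}{(Q;Q)_\infty^{N-1}}\prod_{l=1}^N\prod_{j\geq1}f_{ll}(Q^j)^{\la^{(l)}},
\]
where $E_0$ is the scalar by which $E$ acts on $\F_0$. Hence the trace solves the equation of Theorem \ref{main}.
\end{thm}
\begin{proof}
For a single oscillator with $[a,a^*]=1$,
\[
\tr\bigl(y^{a^*a}e^{Aa^*}e^{Ba}\bigr)=\sum_{d\geq j\geq0}y^d\binom dj\frac{(AB)^j}{j!}=\frac1{1-y}\exp\frac{yAB}{1-y}.
\]
Multiplying over all oscillators, with $y=Q^m$ in degree $m$, we get
\begin{equation}\label{trV}
\tr\bigl(Q^{\deg}V\bigr)=(Q;Q)_\infty^{1-N}\prod_{i,i'=1}^K\ \prod_{j\geq1}f_{l_il_{i'}}(Q^jw_{i'}/w_i)
\end{equation}
as power series in $Q$. By \eqref{discs} the right side is holomorphic in $|Q|<1$. So the series converges uniformly on $\T^M$, and the trace may be taken under the integral sign.

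The factors of \eqref{trV} with $i\neq i'$ turn $C^0$ into $C$, and the remaining ones give $c/E_0$. The sign count in the proof of \eqref{rot} shows that $e_lE=\vep(\beta_l)Ee_l$, so $E$ acts on $\F_h$ as $\vep(h)E_0$. The formula now follows from \eqref{wick} and \eqref{two}.
\end{proof}

\noindent
{\it Remark 1.} In the notation of \cite{K}, $\Pi=q^{2(P+h)}$, the label $a$ of $F^a$ is the class of $h$ modulo the root lattice, and $\eta,\eta^+,\Sigma_i$ are $\mu,\mu^+,\Gamma_i$. We have dropped constants that depend only on $\la$, namely the $a_{\mu,N}$ and the phase in $\mu^+$. We have normalized $X_N$ by the factor $z^{\gamma_N/2}$, as in \cite{AJMP}, and we use $L$ for $-\widehat d$. With these choices the homogeneity of the vertex operators, on which \cite[Lemma 6.1]{K} relies, holds exactly.

This accounts for the factors $\prod_iz_i^{\gamma_N/2}$ and $Q^{\Delta(h)}$ in \eqref{Phi} and \eqref{F}. They are needed for Lemma \ref{axioms} (2), but are not displayed in the arXiv version of \cite[Theorem 6.3]{K}. That formula also omits $(Q;Q)_\infty^{1-N}$ and writes the zero mode sign as $(-)^{nh_{\bep_N}}$. In its exponent of $t^{(l)}_a$, the term $\la^{(l)}/r$ should read $\la_l/r$, as is required for the integrand to be single valued.

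\medskip\noindent
{\it Remark 2.} The formulas of \cite{K} are written for $|p|<|z_i|<1$, with products and traces evaluated under the integral sign. Proposition \ref{sort}, \eqref{wick} and \eqref{trV} are identities between integrands. So in that sense the integral formulas of Theorems \ref{npoint} and \ref{trace} hold for every $z$ for which no pole lies on $\T^M$. When $|z_i|<|q|$, however, the pole $t^{(N-1)}_a=z_i/q$ has crossed the unit circle, and the solution is to be understood as the continuation given by Theorem \ref{main}.

\begin{thebibliography}{99}
\bibitem{AJMP} Y. Asai, M. Jimbo, T. Miwa and Y. Pugai, Bosonization of Vertex Operators for the $A^{(1)}_{n-1}$ Face Model, {\it J. Phys. A} {\bf 29} (1996) 6595--6616, arXiv:hep-th/9606095.

\bibitem{FO} B. Feigin and A. Odesskii, A Family of Elliptic Algebras, {\it Int. Math. Res. Not.} (1997) 531--539.

\bibitem{Felder} G. Felder, Conformal Field Theory and Integrable Systems Associated to Elliptic Curves, {\it Proc. ICM Z\"urich 1994}, Birkh\"auser, 1995, 1247--1255.

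\bibitem{FTV} G. Felder, V. Tarasov and A. Varchenko, Solutions of the Elliptic qKZB Equations and Bethe Ansatz I, {\it Amer. Math. Soc. Transl. Ser. 2} {\bf 180} (1997) 45--76.

\bibitem{FJMMN} O. Foda, M. Jimbo, T. Miwa, K. Miki and A. Nakayashiki, Vertex Operators in Solvable Lattice Models, {\it J. Math. Phys.} {\bf 35} (1994) 13--46.

\bibitem{GMS} A. J. Gerrard, K. Motegi and K. Sakai, Higher Rank Elliptic Partition Functions and Multisymmetric Elliptic Functions, arXiv:2412.13561.

\bibitem{Iz} A. G. Izergin, Partition Function of the Six-Vertex Model in a Finite Volume, {\it Sov. Phys. Dokl.} {\bf 32} (1987) 878--879.

\bibitem{JM} M. Jimbo and T. Miwa, QKZ Equation with $|q|=1$ and Correlation Functions of the XXZ Model in the Gapless Regime, arXiv:hep-th/9601135.

\bibitem{JMO} M. Jimbo, T. Miwa and M. Okado, Solvable Lattice Models Related to the Vector Representation of Classical Simple Lie Algebras, {\it Comm. Math. Phys.} {\bf 116} (1988) 507--525.

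\bibitem{KK} T. Kojima and H. Konno, The Elliptic Algebra $U_{q,p}(\widehat{\mathfrak{sl}}_N)$ and the Drinfeld Realization of the Elliptic Quantum Group $\mathcal B_{q,\lambda}(\widehat{\mathfrak{sl}}_N)$, {\it Comm. Math. Phys.} {\bf 239} (2003) 405--447.

\bibitem{K} H. Konno, Elliptic Weight Functions and Elliptic $q$-KZ Equation, arXiv:1706.07630.

\bibitem{Ksurvey} H. Konno, Elliptic Quantum Groups, arXiv:2405.11193.

\bibitem{Ko} V. E. Korepin, Calculation of Norms of Bethe Wave Functions, {\it Comm. Math. Phys.} {\bf 86} (1982) 391--418.

\bibitem{RTV} R. Rim\'anyi, V. Tarasov and A. Varchenko, Elliptic and $K$-theoretic Stable Envelopes and Newton Polytopes, arXiv:1705.09344.

\bibitem{Sm} F. A. Smirnov, {\it Form Factors in Completely Integrable Models of Quantum Field Theory}, World Scientific, 1992.
\end{thebibliography}

\end{document}
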